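# Monoidal deformation of spectral triples is conjugation by one matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Sadeleer proved that a spectral triple with compact quantum group symmetry can be deformed along any unitary fiber functor. We give a short proof of his theorem, including the cotensor product formulas. The deformed algebra is defined as $\{T: XTX^*\in\mathcal A\odot\mathcal B\}$, where $X$ is a block diagonal unitary matrix over the bi-Galois object $\mathcal B$. Bounded commutators, equivariance and the cotensor formulas then each follow from one matrix identity.

## 1. The theorem

### Setting

We write $\odot$ for the algebraic tensor product. A *spectral triple* $(\mathcal A,H,D)$ consists of a unital $*$-subalgebra $\mathcal A\subset B(H)$ and a self-adjoint operator $D$ with compact resolvent, such that each $a\in\mathcal A$ preserves $\operatorname{dom}D$ and $[D,a]$ is bounded.

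Let $\mathbb G$ be a compact quantum group with Hopf $*$-algebra $\mathcal O(\mathbb G)$, and let $U\in M(\mathcal K(H)\otimes C(\mathbb G))$ be a unitary representation. Then $\mathbb G$ acts *algebraically and by orientation-preserving isometries* through $U$ if

- the slice $(\mathrm{id}\otimes\phi)(U)$ commutes with $D$ for every state $\phi$, and
- $\alpha(a):=U(a\otimes1)U^*$ lies in $\mathcal A\odot\mathcal O(\mathbb G)$ for every $a\in\mathcal A$.

The other objects in the theorem are defined by the following construction of Bichon, De Rijdt and Vaes [BDV, Theorem 3.9, Propositions 3.12 and 3.13]. We use the left–right convention of [DS].

Let $\mathbb G_1$ be a compact quantum group with Haar state $h$ and irreducible representations $U^x$ on $H_x$. Let $\psi$ be a unitary fiber functor on $\mathbb G_1$, assigning to $x$ the finite-dimensional Hilbert space $K_x$. There is a compact quantum group $\mathbb G_2$, taken in universal form, with irreducible representations $V^x$ on $K_x$, such that $\psi$ induces a monoidal equivalence $U^x\mapsto V^x$. The *bi-Galois object* is a unital $*$-algebra $\mathcal B$ with a faithful state $\omega$, unitaries $X^x\in B(K_x,H_x)\odot\mathcal B$, and unital $*$-homomorphic coactions

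$$\beta_1:\mathcal B\to\mathcal O(\mathbb G_1)\odot\mathcal B,\qquad \beta_2:\mathcal B\to\mathcal B\odot\mathcal O(\mathbb G_2).$$

They satisfy

$$
\begin{aligned}
(\mathrm{id}\otimes\beta_1)X^x&=U^x_{12}X^x_{13}, &\qquad (\mathrm{id}\otimes\beta_2)X^x&=X^x_{12}V^x_{13},\\
(h\otimes\mathrm{id})\beta_1(b)&=\omega(b)1, & (\mathrm{id}\otimes\omega)\beta_1(b)&=\omega(b)1 .
\end{aligned}\tag{1}
$$

The algebra $\mathcal B$ is dense in its GNS space $L=L^2(\mathcal B,\omega)$ and acts on it faithfully by bounded operators. By the last identity in (1), $\beta_1$ extends to an isometry from $L$ into the Hilbert $C(\mathbb G_1)$-module $C(\mathbb G_1)\otimes L$. We denote the extension by $\beta_1$ too.

### Statement

**Theorem 1** (De Sadeleer [DS, Theorem 2.12, "Main Result"]). *Let $\mathbb G_1$ act algebraically and by orientation-preserving isometries on $(\mathcal A,H,D)$ through $U$. Let $\psi$ be a unitary fiber functor on $\mathbb G_1$, with $\mathbb G_2$ and $\mathcal B$ as above. Put*

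$$
\begin{aligned}
\tilde{\mathcal A}&=\{z\in\mathcal A\odot\mathcal B:\ (\alpha\otimes\mathrm{id})z=(\mathrm{id}\otimes\beta_1)z\},\\
\tilde H&=\{\xi\in H\otimes L:\ U_{12}\xi_{13}=(\mathrm{id}\otimes\beta_1)\xi\},\\
\tilde D&=(D\otimes1)|_{\tilde H}.
\end{aligned}
$$

*Then $\tilde H$ is a Hilbert space on which $\tilde{\mathcal A}$ acts faithfully, and $(\tilde{\mathcal A},\tilde H,\tilde D)$ is a spectral triple. The quantum group $\mathbb G_2$ acts on it algebraically and by orientation-preserving isometries through a unitary representation $\tilde U$, which implements $\mathrm{id}\otimes\beta_2$ on $\tilde{\mathcal A}$.*

### Previous work and what is new

Theorem 1 extends the isospectral deformations of Connes and Landi [CL] and the cocycle deformations of Goswami and Joardar [GJ]. The only proof I know is the one in [DS, §2.2]. It works on the subspace $\tilde H\subset H\otimes L$ and shows in turn that the Dirac operator, the algebra and a representation of $\mathbb G_2$ restrict to it. Cotensor products have also been used to transport actions [DV], bounded Kasparov modules [V, §8] and covariant representations [HN].

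What is new here is the proof. We write down the deformed triple on a direct sum of the spaces $K_x$, and we *define* its algebra by conjugation with $X=\bigoplus X^x$. All but two of the required properties then hold by definition. The cotensor products appear only at the end.

Two ingredients have precedents. De Rijdt and Vander Vennet used conjugation by $X$ to compare the adjoint actions on the discrete duals [DV, §7]. The fixed-vector argument in Step 3 is also used in [DS, Propositions 2.6 and 2.7].

The proof assumes only complete reducibility of representations and the construction from [BDV] recalled above. That construction is needed to state the theorem, is equally the starting point of [DS], and involves no spectral triple.

## 2. Proof of Theorem 1

### The construction

The eigenspaces of $D$ are finite-dimensional, and $H$ is their orthogonal sum. The slices of $U$ preserve them, and states separate the points of $C(\mathbb G_1)$. So $U$ is block diagonal with respect to the eigenspaces. Splitting each one into irreducibles, we may write

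$$H=\bigoplus_n H_{x_n},\qquad D=\bigoplus_n\lambda_n1,\qquad U=\bigoplus_nU^{x_n},$$

where a bounded interval contains $\lambda_n$ for only finitely many $n$. Put

$$K=\bigoplus_nK_{x_n},\qquad E=\bigoplus_n\lambda_n1,\qquad V=\bigoplus_nV^{x_n},\qquad X=\bigoplus_nX^{x_n}.$$

Then $X:K\otimes L\to H\otimes L$ is unitary. Define

$$\boxed{\ \hat{\mathcal A}=\{T\in B(K):\ X(T\otimes1)X^*\in\mathcal A\odot\mathcal B\}.\ }$$

By construction, $\hat{\mathcal A}$ is a unital $*$-subalgebra of $B(K)$, and $E$ is self-adjoint with compact resolvent. Also, $V$ is a unitary representation of $\mathbb G_2$. Its slices are block diagonal, so they commute with $E$.

Fix orthonormal bases of the summands, and write operators as matrices and vectors as columns. We apply $\beta_1$ and $\beta_2$ entrywise and omit tensor factors $1$. For example, $(UX)_{ik}=\sum_jU_{ij}\otimes X_{jk}$. Multiplying an arbitrary matrix by $D,E,U,V,X$ or their adjoints involves only finite sums, since the blocks are finite. Such products can therefore be handled purely algebraically. By the definitions and (1),

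$$DX=XE,\qquad \beta_2(X)=XV,\qquad \beta_1(X)=UX. \tag{2}$$

Each step below uses one of these identities. We also use an immediate consequence of the definition of $\hat{\mathcal A}$:

$(*)$ *If $z\in\mathcal A\odot\mathcal B$ and the bounded operator $X^*zX$ has scalar entries, then $X^*zX=T\otimes1$ with $T\in\hat{\mathcal A}$.*

### Step 1. $DX=XE$ gives bounded commutators

Let $T\in\hat{\mathcal A}$, and write $z=XTX^*=\sum_ra_r\otimes b_r$, a finite sum. The scalar matrix $Q=ET-TE$ satisfies

$$Q=X^*(Dz-zD)X=X^*\Big(\sum_r[D,a_r]\otimes b_r\Big)X, \tag{3}$$

so it is bounded. Let $\mu_k$ be the diagonal entries of $E$, so that $\mu_kT_{kl}=T_{kl}\mu_l+Q_{kl}$. For $\eta\in\operatorname{dom}E$, multiply by $\eta_l$ and sum over $l$:

$$\mu_k(T\eta)_k=(TE\eta+Q\eta)_k .$$

The right side is square summable in $k$. Hence $T\eta\in\operatorname{dom}E$ and $[E,T]\eta=Q\eta$. Thus $(\hat{\mathcal A},K,E)$ is a spectral triple.

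### Step 2. $\beta_2(X)=XV$ gives the action

With $T$ and $z$ as above, write $\beta_2(z)=\sum_sz_s\otimes c_s$, a finite sum with $z_s\in\mathcal A\odot\mathcal B$ and linearly independent $c_s\in\mathcal O(\mathbb G_2)$. Since $\beta_2(z)=XVTV^*X^*$, we get

$$VTV^*=X^*\beta_2(z)X=\sum_sX^*z_sX\otimes c_s. \tag{4}$$

The entries of the left side lie in $1\otimes\mathcal O(\mathbb G_2)$. By linear independence, each $X^*z_sX$ has scalar entries. Now $(*)$ gives $VTV^*\in\hat{\mathcal A}\odot\mathcal O(\mathbb G_2)$. Thus $\mathbb G_2$ acts algebraically and by orientation-preserving isometries on $(\hat{\mathcal A},K,E)$ through $V$.

### Step 3. $\beta_1(X)=UX$ gives the cotensor formulas

For $b\in\mathcal B$ and $\zeta\in L$ we have

$$\beta_1(b\zeta)=\beta_1(b)\beta_1(\zeta),\qquad (h\otimes\mathrm{id})\beta_1(\zeta)\in\mathbb C1.$$

Both statements hold for $\zeta\in\mathcal B$ and extend by continuity. The second shows that $\beta_1(\zeta)=1\otimes\zeta$ exactly when $\zeta\in\mathbb C1$. The first gives $\beta_1(X^*\xi)=X^*U^*\beta_1(\xi)$ for every column $\xi$ with entries in $L$. Therefore

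$$\beta_1(\xi)=U\xi\iff\beta_1(X^*\xi)=X^*\xi\iff X^*\xi\text{ has scalar entries}. \tag{5}$$

The left condition is the equation defining $\tilde H$. So $\tilde H=X(K\otimes1)$ is closed, and $J\eta=X(\eta\otimes1)$ defines a unitary $J:K\to\tilde H$.

For $z\in\mathcal A\odot\mathcal B$, apply (5) to the columns of $zX$:

$$z\in\tilde{\mathcal A}\iff\beta_1(z)=UzU^*\iff\beta_1(zX)=UzX\iff X^*zX\text{ has scalar entries}.$$

By $(*)$, $\tilde{\mathcal A}=X\hat{\mathcal A}X^*$. Since $(XTX^*)J\eta=JT\eta$, this algebra preserves $\tilde H$ and acts on it faithfully, as $J\hat{\mathcal A}J^*$.

Finally, $X$ maps each $K_{x_n}\otimes L$ unitarily onto $H_{x_n}\otimes L$. Hence $D\otimes1=X(E\otimes1)X^*$, including domains, and so $\tilde D=JEJ^*$.

Thus $J$ carries the spectral triple $(\hat{\mathcal A},K,E)$ onto $(\tilde{\mathcal A},\tilde H,\tilde D)$. By Step 2, $\tilde U=(J\otimes1)V(J^*\otimes1)$ gives the required action of $\mathbb G_2$. By (4), it implements $\mathrm{id}\otimes\beta_2$. $\qquad\blacksquare$

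## 3. Comparison with the original proof

| Task | In [DS] | Here |
|---|---|---|
| Self-adjointness and compact resolvent | Decompose the cotensor product and restrict $D\otimes1$ (2.7, 2.8) | Definition of $E$ |
| Representation of the algebra | Prove that $\tilde H$ is invariant (2.9) | Definition of $\hat{\mathcal A}$ |
| Domains and commutators | Approximate from a core of $D\otimes1$ (2.10) | Step 1 |
| Representation of $\mathbb G_2$ | Pass to a C\*-action, implement it unitarily on $L$ following Boca [B], and restrict to $\tilde H$ (2.11) | Definition of $V$ |
| The action is algebraic | Cite the transport of actions from [DV] and match it with the implementation (2.9, 2.11) | Step 2 |

The only cost is the identification in Step 3. It rests on the fixed-vector argument, which the original proof also needs. We never use the C\*-extension of $\beta_2$, its unitary implementation, the $\beta_2$-invariance of $\omega$, the commutation of $\beta_1$ with $\beta_2$, or the transport theorem of [DV].

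The representation $\tilde U$ is the same as in [DS], because $\beta_2(X\eta)=XV\eta$. The proof also shows that restriction to $\tilde H$ loses no norm. For $z\in\tilde{\mathcal A}$, unitarity of $X$ and (3) give

$$\|z\|_{B(\tilde H)}=\|z\|_{B(H\otimes L)},\qquad \|[\tilde D,z]\|_{B(\tilde H)}=\|[D\otimes1,z]\|_{B(H\otimes L)}.$$

## 4. Two companion results

This section is not needed for Theorem 1. It shows that the same description shortens two further proofs in [DS].

Let $\mathcal B^\vee$ be the bi-Galois object of the inverse equivalence, with unitaries $Z^x\in B(H_x,K_x)\odot\mathcal B^\vee$, and put $Z=\bigoplus_nZ^{x_n}$. In products such as $XZ$, successive factors have their entries in successive tensor legs. By [DV, Proposition 7.6], there are injective unital $*$-homomorphisms

$$\iota_1:\mathcal O(\mathbb G_1)\to\mathcal B\odot\mathcal B^\vee,\qquad \iota_2:\mathcal O(\mathbb G_2)\to\mathcal B^\vee\odot\mathcal B$$

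with $\iota_1(U^x)=X^xZ^x$ and $\iota_2(V^x)=Z^xX^x$.

**Corollary 2** ([DS, Theorem 2.13]). *Deforming back along the inverse equivalence returns $(\mathcal A,H,D)$. That is,*

$$\mathcal A=\{S\in B(H):\ ZSZ^*\in\hat{\mathcal A}\odot\mathcal B^\vee\}.$$

*Proof.* By the linear independence argument of Step 2, a matrix $N$ over $\mathcal B^\vee$ lies in $\hat{\mathcal A}\odot\mathcal B^\vee$ if and only if $XNX^*\in\mathcal A\odot\mathcal B\odot\mathcal B^\vee$. For $N=ZSZ^*$, this condition reads

$$\iota_1(USU^*)\in\mathcal A\odot\mathcal B\odot\mathcal B^\vee .$$

It holds for $S\in\mathcal A$ because the action is algebraic. Conversely, suppose it holds. Choose a linear functional $f$ on $\mathcal B\odot\mathcal B^\vee$ such that $f\circ\iota_1$ is the counit. Applying $f$ entrywise gives $S\in\mathcal A$. $\blacksquare$

Now let $R$ be a positive, injective, possibly unbounded self-adjoint operator commuting with $D$. Put $\tau(S)=\operatorname{Tr}(RS)$ for finitely supported matrices $S$. On matrices over an algebra, $\tau$ means $\tau\otimes\mathrm{id}$. A *family of isometries* is a separable unital C\*-algebra $C$ with a unitary $W\in M(\mathcal K(H)\otimes C)$ such that

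- $W$ is block diagonal with respect to the eigenspaces of $D$,
- all slices of $WaW^*$ lie in $\mathcal A''$, for $a\in\mathcal A$, and
- $\tau(WSW^*)=\tau(S)1$ for all finitely supported $S$.

Bhowmick and Goswami [BG, Theorem 2.14] proved that there is a universal family: every family is its image under a unique unital $*$-homomorphism. It is a representation of a compact quantum group $\mathrm{QISO}^0_R(\mathcal A,H,D)$. This representation is faithful, so its entries generate the Hopf $*$-algebra.

**Corollary 3** ([DS, Theorem 5.17]). *In Theorem 1, suppose that $\mathbb G_1=\mathrm{QISO}^0_R(\mathcal A,H,D)$ and that $U$ is the universal family. Then $\mathbb G_2\cong\mathrm{QISO}^0_{\hat R}(\hat{\mathcal A},K,E)$, where $\hat R$ is determined by*

$$\operatorname{Tr}(\hat RT)1=\tau(XTX^*)\qquad\text{for finitely supported }T. \tag{6}$$

*Proof.* Since $U$ preserves $\tau$, the element $\tau(XTX^*)$ is fixed by $\beta_1$, so it is a scalar $\hat\tau(T)$. The functional $\hat\tau$ is positive and faithful, and it vanishes on matrix units joining different eigenspaces of $E$. So (6) defines a positive injective $\hat R$ commuting with $E$.

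Applying $\beta_2$ to (6) shows that $V$ preserves $\hat\tau$. Hence $V$ is a family of isometries of the deformed triple. Also,

$$1\otimes\hat\tau(ZSZ^*)=\tau(XZSZ^*X^*)=\iota_1\big(\tau(USU^*)\big)=\tau(S)1. \tag{7}$$

Let $(C,W)$ be any family for the deformed triple, with $C$ represented faithfully and unitally on a Hilbert space $F$. We claim that $XWZ$ is a family for the original triple over $B_r\otimes C\otimes B_r^\vee$, where $B_r$ and $B_r^\vee$ are the norm closures in the GNS representations.

It is unitary and block diagonal with respect to the eigenspaces of $D$. It preserves $\tau$ by (6), (7) and the invariance of $\hat\tau$ under $W$. Moreover:

- conjugation by $Z$ maps $\mathcal A$ into $\hat{\mathcal A}\odot\mathcal B^\vee$, by Corollary 2;
- conjugation by $W$ maps $\hat{\mathcal A}$ into $\hat{\mathcal A}''\,\bar\otimes\,B(F)$, by hypothesis;
- conjugation by $X$ maps $\hat{\mathcal A}''$ into $\mathcal A''\,\bar\otimes\,B(L)$, by normality.

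So $(XWZ)a(XWZ)^*$ commutes with $\mathcal A'\otimes1$ for $a\in\mathcal A$, and its slices lie in $\mathcal A''$. This proves the claim.

Universality gives a unital $*$-homomorphism $\rho$ on $C(\mathbb G_1)$ with $\rho(U)=XWZ$. The $*$-homomorphism $(\mathrm{id}\otimes\rho\otimes\mathrm{id})(\mathrm{id}\otimes\beta_1)\iota_2$ on $\mathcal O(\mathbb G_2)$ then acts by

$$V\mapsto ZX\mapsto ZUX\mapsto ZXWZX=\iota_2(V)\,W\,\iota_2(V).$$

The entries of $V$ generate $\mathcal O(\mathbb G_2)$ as a $*$-algebra, because those of $U$ generate $\mathcal O(\mathbb G_1)$ and the fusion rules agree. So this map takes values in $\iota_2(\mathcal O(\mathbb G_2))\odot C\odot\iota_2(\mathcal O(\mathbb G_2))$. Apply $\iota_2^{-1}$ and then the counit to both outer factors. The result is a unital $*$-homomorphism $\mathcal O(\mathbb G_2)\to C$ with $V\mapsto W$. It is unique, and it extends to the universal C\*-algebra $C(\mathbb G_2)$. Thus $V$ is the universal family. $\blacksquare$

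The operator $\hat R$ is the operator $\tilde R$ of [DS, Proposition 5.16]. Indeed, both define $V$-invariant functionals that agree with $\tau$ on corresponding finitely supported intertwiners, and averaging with the Haar state shows that such a functional is unique. The argument above avoids the induction of monoidal equivalences to quantum supergroups developed in [DS, §5.2].

## References

[B] F. Boca, *Ergodic actions of compact matrix pseudogroups on C\*-algebras*, Astérisque 232 (1995).

[BDV] J. Bichon, A. De Rijdt, S. Vaes, *Ergodic coactions with large multiplicity and monoidal equivalence of quantum groups*, Comm. Math. Phys. 262 (2006); arXiv:math/0502018.

[BG] J. Bhowmick, D. Goswami, *Quantum group of orientation-preserving Riemannian isometries*, J. Funct. Anal. 257 (2009); arXiv:0806.3687.

[CL] A. Connes, G. Landi, *Noncommutative manifolds, the instanton algebra and isospectral deformations*, Comm. Math. Phys. 221 (2001).

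[DS] L. De Sadeleer, *Deformations of spectral triples and their quantum isometry groups via monoidal equivalences*, arXiv:1603.02931.

[DV] A. De Rijdt, N. Vander Vennet, *Actions of monoidally equivalent compact quantum groups and applications to probabilistic boundaries*, Ann. Inst. Fourier 60 (2010); arXiv:math/0611175.

[GJ] D. Goswami, S. Joardar, *Quantum isometry groups of noncommutative manifolds obtained by deformation using dual unitary 2-cocycles*, SIGMA 10 (2014), 076.

[HN] E. Habbestad, S. Neshveyev, *Subproduct systems with quantum group symmetry*, arXiv:2111.10911.

[V] C. Voigt, *The Baum–Connes conjecture for free orthogonal quantum groups*, Adv. Math. 227 (2011); arXiv:0911.2999.
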